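# On the Price of Causality in Energy Harvesting Multiple Access Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much throughput an energy harvesting system with finite batteries can lose because it does not know its future energy arrivals. We consider a multiple access channel with independent harvesters, each of which observes its own arrivals either causally (online) or in advance (offline). The arrivals are compound Poisson in continuous time or i.i.d. in slotted time. For any number of nodes, any arrival laws, any battery capacities and any concave rate function, we prove that the optimal online throughput is at least $\kappa=0.7454\ldots$ times the optimal offline throughput. No larger constant is valid. Here $\kappa$ is the Hill–Kertz constant of optimal stopping theory. In slotted time, one memoryless policy per node attains the bound for all rate functions and over the whole rate region at once. For a single node in continuous time with Shannon's rate function, we also show that the worst-case additive loss is exactly $\gamma/(2\ln 2)=0.416\ldots$ bits, where $\gamma$ is Euler's constant. An explicit policy never loses more.

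## I. Introduction

A transmitter powered by its environment must ration an unpredictable supply. If it spends quickly, it may fall silent before the next recharge. If it spends slowly, the recharge may overflow its battery. Research on this problem has two branches: offline power control, where the arrivals are known in advance, and online power control, where they are revealed as they occur. The offline problem is tractable, but a real node faces the online one. It is therefore important to know how far apart the two optima can be.

The offline regime is well understood. Optimal schedules are known for a single link [2], for a finite battery [3], and for the multiple access channel (MAC) [4]. Offline optima have also served as benchmarks for online policies under adversarial arrivals [5], and in instance-dependent bounds for random arrivals [6].

In the online regime, Badiei Khuzani and Mitran [1] modelled each battery of a MAC as a compound Poisson dam. They derived necessary conditions for optimality, solved them numerically, and compared the results with a bound from Jensen's inequality. Universal guarantees came later, in slotted time. Let $r$ be the rate function and $\mu$ the mean arrival rate after truncation at the battery capacity. For Shannon's rate function, Shaviv and Özgür [7] showed that a fixed fraction policy achieves half of $r(\mu)$ and comes within $0.72$ bits of it. Their approach was extended to general concave rates in [8] and to the MAC in [9]. For Shannon's rate function, the factor was raised to $1-1/e$ in [10] and to about $0.653$ in [11]. However, a comparison with $r(\mu)$ cannot identify the price of causality, since even an offline node may obtain only $(1-1/e)\,r(\mu)$.

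In this paper, we find the exact worst-case ratio of online to offline throughput, both in the model of [1] with arbitrary packet laws and in the slotted model of [7]. It equals the constant $\kappa=0.7454\ldots$ of the i.i.d. prophet inequality, which was identified by Hill and Kertz [12], [13] and shown to be achievable by Correa *et al.* [14]. The differential equation used below comes from those works, and the special case of Poisson arrivals that fill the battery is a disguised form of their problem. The difficulty lies in partial recharges, after which the system does not regenerate. We handle them with a new bound on the offline throughput and a criterion for a power distribution to be achievable online. The same bound gives the exact additive price of causality for a Gaussian link in continuous time.

Section II describes the models. Section III reduces both control problems to statements about power distributions. Section IV states the main theorems and proves their achievability parts, and Section V shows that the constants are optimal. Section VI concludes.

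## II. Preliminaries

### A. Communication model

There are $M$ nodes, and node $k$ transmits with power $P_k(t)\ge0$. A *rate function* is a continuous, concave, non-decreasing function $r$ on $[0,\infty)$ with $r(0)=0$. Shannon's rate function is $r(p)=\frac12\log_2(1+p/N_0)$. Over a horizon $T$, the sum rate of a set $\mathcal S\subseteq\{1,\dots,M\}$ of nodes is limited by

$$R_{\mathcal S}(T)=\frac1T\,\mathbb E\int_0^T r\Big(\sum_{k\in\mathcal S}P_k(t)\Big)\,dt. \tag{1}$$

These quantities define the rate region, and the full set gives the sum-throughput. In slotted time, the integral is a sum over slots.

### B. Energy harvesting and storage model

The arrival processes of different nodes are independent. Node $k$ has an initially empty battery of capacity $L_k\in(0,\infty)$, and energy that does not fit is lost. We drop the index $k$ when discussing one node.

In *continuous time*, i.i.d. packets distributed as $E\ge0$ arrive at the points of a Poisson process of intensity $\lambda$. Let $A(s,t]$ be the energy arriving in $(s,t]$. A power schedule is *feasible* if the charge $X(t)$ stays non-negative, or equivalently if

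$$\int_0^tP\le A(0,t],\qquad \int_s^tP\le L+A(s,t]\qquad(0\le s\le t). \tag{2}$$

In *slotted time*, the arrivals $E_1,E_2,\dots$ are i.i.d. copies of $E\ge0$. The charge obeys $X_i=\min(X_{i-1}-P_{i-1}+E_i,L)$ with $X_0=P_0=0$. Feasibility means $P_i\le X_i$, or equivalently

$$\sum_{l=1}^jP_l\le\sum_{l=1}^jE_l,\qquad \sum_{l=i}^jP_l\le L+\sum_{l=i+1}^jE_l\qquad(1\le i\le j). \tag{3}$$

In both models the feasible schedules form a convex set, which does not change if $E$ is replaced by $\min(E,L)$. We write $\mu$ for the mean arrival rate after this truncation.

An *offline policy* is a measurable map from a node's own arrivals over the whole horizon to a feasible schedule. A policy is *online* if the power at each time depends only on the node's arrivals up to that time. It is *memoryless* if the power is a fixed function $p(X)$ of the current charge. Define

$$R^{\rm off}_{\mathcal S}=\limsup_{T\to\infty}\ \sup_{\text{offline}}R_{\mathcal S}(T),\qquad R^{\rm on}_{\mathcal S}=\sup_{\text{online}}\ \liminf_{T\to\infty}R_{\mathcal S}(T).$$

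Thus the two problems differ only in causality. For $M=1$, $R^{\rm off}$ is the usual offline optimum.

*Notation.* We write $x\wedge y=\min(x,y)$ and $x^+=\max(x,0)$. Let $h(u)=u(1-\ln u)$, which is concave and increases from $0$ to $1$ on $[0,1]$. The Hill–Kertz constant is defined by

$$\int_0^1\frac{du}{b+h(u)}=1,\qquad \beta=1+b,\qquad \kappa=1/\beta. \tag{4}$$

It is known that $0.341<b<0.342$ [13], [14].

## III. Stationary Laws of the Transmission Power

**Definition 1** (*Increasing Concave Order*). For non-negative random variables, $U\preceq V$ means that $\mathbb E[U\wedge c]\le\mathbb E[V\wedge c]$ for all $c\ge0$.

Equivalently, $\mathbb Er(U)\le\mathbb Er(V)$ for every rate function $r$, since $r(x\wedge C)$ is a non-negative mixture of the functions $x\wedge c$. It follows that the order is preserved under sums of independent variables. We also use the following classical result.

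**Theorem 1** (*Strassen* [15]; see [16, Thm. 4.A.5]). If $U\preceq V$ are bounded, they can be coupled so that $\mathbb E[U\mid V]\le V$ almost surely. $\square$

We first describe the offline problem by one random variable per node. Let $\Theta(c)$ be the offline throughput of a single node for the rate function $p\mapsto p\wedge c$. Schedules can be concatenated, so the optimal total reward is superadditive in $T$ and $\Theta(c)$ is a true limit. Since $p\wedge c$ is jointly concave and the feasible set is convex, $\Theta$ is concave. It is also non-decreasing, with $0\le\Theta(c)\le c\wedge\mu$. Hence $\mathbb P(P^*>c)=\Theta'(c+)$ defines a finite random variable $P^*\ge0$ with

$$\mathbb E[P^*\wedge c]=\Theta(c). \tag{5}$$

In slotted time $\Theta$ is constant on $[L,\infty)$, so $P^*\le L$.

**Proposition 2** (*Offline Power Law*). Let $P_1^*,\dots,P_M^*$ be independent. In both models,

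$$R^{\rm off}_{\mathcal S}\le\mathbb E\,r\Big(\sum_{k\in\mathcal S}P_k^*\Big). \tag{6}$$

*Proof.* Fix offline policies of horizon $T$, and extend the arrivals to the whole time axis. Cut the axis into blocks of length $T$, and run the policies in each block using only the arrivals of that block. Let $\bar P_k$ be the average of the resulting schedules over the $T$-periodic position of the cuts. The processes $\bar P_k$ are stationary and independent, and Jensen's inequality gives $R_{\mathcal S}(T)\le\mathbb E\,r(\sum_{k\in\mathcal S}\bar P_k(0))$.

The schedule that is zero up to time $T$ and equals $\bar P_k$ afterwards is an average of feasible schedules, so it is feasible. Therefore $\mathbb E[\bar P_k(0)\wedge c]\le\Theta_k(c)$, that is, $\bar P_k(0)\preceq P_k^*$. Summing the independent variables proves (6). $\blacksquare$

Call a memoryless policy *monotone* if $p(0)=0$ and both $p(x)$ and $x-p(x)$ are non-decreasing. The next result certifies that a power distribution is achievable online. In it, $W$ is a trial distribution for the charge left after transmission.

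**Proposition 3** (*Online Achievability Criterion*). Consider slotted time with $L=1$. Let $V$ and $W$ take values in $[0,1]$, with $W$ independent of $E$. Suppose that

$$\mathbb E[W\wedge x]+\mathbb E[V\wedge c]\le\mathbb E\big[(W+E)\wedge1\wedge(x+c)\big]\qquad\text{for all }x,c\ge0. \tag{7}$$

Then some monotone policy $p$ has a stationary charge $X$ with $p(X)\succeq V$.

*Proof.* See Appendix A. $\blacksquare$

*Remark 1.* The throughput of monotone policies does not depend on the initial charges. Two copies of a battery driven by the same arrivals remain ordered, and in each slot their difference falls by at least $|p(X_i)-p(X_i')|$. Thus $\sum_i|p(X_i)-p(X_i')|\le L$. Since $|r(a)-r(a')|\le r(|a-a'|)$, Jensen's inequality shows that (1) changes by at most $r(\sum_kL_k/T)$, which tends to zero. We may therefore compute throughputs in stationarity.

## IV. Bounds on the Price of Causality

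**Theorem 4** (*Multiplicative Price*). In both models, for all $M$, all arrival laws, all battery capacities, all rate functions and all $\mathcal S$,

$$R^{\rm on}_{\mathcal S}\ge\kappa\,R^{\rm off}_{\mathcal S}. \tag{8}$$

In slotted time, the bound is achieved for all $r$ and $\mathcal S$ simultaneously by monotone memoryless policies, where $p_k$ depends only on $L_k$ and the arrival law of node $k$. In neither model can $\kappa$ be increased, even for $M=1$ and smooth $r$ with $r'>0>r''$.

**Theorem 5** (*Additive Price*). Consider one node in continuous time with Shannon's rate function. The memoryless policy

$$p(x)=\lambda\,\mathbb E[E\wedge x] \tag{9}$$

has throughput

$$\frac1L\int_0^Lr(p(x))\,dx\ \ge\ R^{\rm off}-\frac{\gamma}{2\ln2}.$$

Moreover, the supremum of $R^{\rm off}-R^{\rm on}$ over all system parameters equals $\gamma/(2\ln2)$.

We prove the lower bounds here and the optimality of the constants in Section V. When working with one node, we rescale so that $L=1$, truncate so that $0\le E\le1$, and discard the trivial case $\mu=0$.

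### A. An upper bound on the offline throughput

For a parameter $Z\in(0,1)$, put

$$H=h(Z),\qquad \tau=\frac ZH=\frac1{1-\ln Z},\qquad \varphi(c)=(1-c)Z^{1/(1-c)}\quad(0\le c<1).$$

Then $\varphi(0)=Z$ and $\varphi'(c)=-h(Z^{1/(1-c)})$. Hence $\varphi$ is positive, decreasing, convex and $1$-Lipschitz, and $\varphi(c)\ge Z-Hc$.

**Lemma 6.** In slotted time, for all $Z,c\in(0,1)$,

$$c-\Theta(c)\ge\mathbb E(Z-HE)^+-\varphi(c). \tag{10}$$

*Proof.* Call an arrival *small* if it is below $\tau$ and *large* otherwise. Let $q=\mathbb P(E<\tau)$. If $q=0$, the right side of (10) is negative. Otherwise let $\varepsilon=\mathbb E[E\mid E<\tau]$, so that

$$\mathbb E(Z-HE)^+=q(Z-H\varepsilon)\le q\varphi(\varepsilon).$$

It suffices to prove $c-\Theta(c)\ge q\varphi(\varepsilon)-\varphi(c)$. This is immediate if $\varepsilon\ge c$. If $\varepsilon<c$ and $q=1$, it follows from $\Theta(c)\le\mu=\varepsilon$ and the Lipschitz bound. So assume $\varepsilon<c$ and $0<q<1$, and put $m=(1-\varepsilon)/(c-\varepsilon)>1$.

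Divide time into cycles, each beginning with a large arrival. The cycle length $n$ satisfies $\mathbb P(n>j)=q^j$ for $j\ge0$. By (3), the energy spent in a cycle is at most $1$ plus the sum of its $n-1$ small arrivals. Thus, for every schedule, the shortfall $\sum_i(c-P_i\wedge c)$ over the cycle is at least

$$\big(cn-1-\text{sum of the small arrivals}\big)^+.$$

By Jensen's inequality, the conditional mean of this quantity given $n$ is at least $(c-\varepsilon)(n-m)^+$.

The function $a\mapsto\mathbb E(n-a)^+$ equals $q^a\,\mathbb En$ at non-negative integers and is linear between them. By convexity of $q^a$, we get $\mathbb E(n-m)^+\ge q^m\,\mathbb En$. The renewal-reward theorem now gives

$$c-\Theta(c)\ge(c-\varepsilon)q^m.$$

Finally, Young's inequality with the conjugate exponents $m$ and $(1-\varepsilon)/(1-c)$ yields

$$q\varphi(\varepsilon)=(1-\varepsilon)\,q\,Z^{1/(1-\varepsilon)}\le(c-\varepsilon)q^m+\varphi(c).\qquad\blacksquare$$

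### B. Achievable online schemes

Let $z$ solve the Hill–Kertz equation

$$z'=b+h(z),\qquad z(0)=0,$$

and set $z(x)=0$ for $x<0$. By (4), $z(1)=1$. On $[0,1]$ the derivative increases from $b$ to $\beta$. Hence $z$ is convex on $(-\infty,1]$, and $z(x)\le x$ on $[0,1]$. The following lemma connects $z$ to the two terms in (10).

**Lemma 7.** Let $0<t<1$, and define $H,\tau,\varphi$ from $Z=z(t)$. Then

$$\varphi(c)\le z(t-c)+bc\qquad(0\le c\le t), \tag{11}$$

$$z(t-u)\le(Z-Hu)^++\frac{bt}{1-b}\big(1-u-z(1-u)\big)\qquad(0\le u\le1). \tag{12}$$

*Proof.* See Appendix B. $\blacksquare$

#### 1) Slotted time

Let $I$ be Bernoulli with mean $\kappa$ and independent of $P^*$. We verify (7) for $V=IP^*$, for which $\mathbb E[V\wedge c]=\kappa\Theta(c)$. In words, an online node can do as well as using the offline power distribution for a fraction $\kappa$ of the time.

Put $D=\mathbb E[1-E-z(1-E)]\ge0$, and define $\eta\in[0,1)$ and $y$ by

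$$(1-\eta)D=\eta(1-b)\mu,\qquad y(x)=(1-\eta)z(x)+\eta b\,x^+. \tag{13}$$

On $(0,1)$, $y'$ is non-decreasing with values in $[b,\beta]$. We may therefore define $W$ by $\mathbb P(W\le x)=\kappa y'(x+)$ for $0\le x<1$, with the remaining mass at $1$. Then $\mathbb E(x-W)^+=\kappa y(x)$ for all $x\le1$. Consequently, for $x,t\in[0,1]$,

$$\mathbb E[W\wedge x]=x-\kappa y(x),\qquad \mathbb E[(W+E)\wedge t]=t-\kappa\,\mathbb Ey(t-E).$$

There are two cases.

(*i*) $x+c\ge1$. The left side of (7) is at most $1-\kappa y(1)+\kappa\mu$, and the right side is $1-\kappa\,\mathbb Ey(1-E)$. These are equal, since by (13)

$$y(1)-\mathbb Ey(1-E)=(1-\eta)(\mu+D)+\eta b\mu=\mu.$$

(*ii*) $t=x+c<1$. The case $c=0$ is trivial. For $c>0$, (7) is equivalent to

$$\mathbb Ey(t-E)-y(t-c)-bc\le c-\Theta(c). \tag{14}$$

For the first component of $y$, Lemmas 6 and 7 give

$$\mathbb Ez(t-E)-z(t-c)-bc\le\mathbb E(Z-HE)^+-\varphi(c)+\frac{btD}{1-b}\le c-\Theta(c)+\frac{btD}{1-b}.$$

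For the second component, $E\wedge t\ge tE$ gives

$$b\,\mathbb E(t-E)^+-b(t-c)-bc=-b\,\mathbb E[E\wedge t]\le-bt\mu.$$

Average these bounds with weights $1-\eta$ and $\eta$. The terms containing $bt$ cancel by (13), leaving $(1-\eta)(c-\Theta(c))$. This proves (14).

By Proposition 3, every node has a monotone policy whose stationary power satisfies $p_k(X_k)\succeq I_kP_k^*$. We take the variables $I_k,P_k^*$ to be mutually independent. Since $r(\alpha x)\ge\alpha r(x)$ for $\alpha\in[0,1]$,

$$r\Big(\sum_{k\in\mathcal S}I_kP_k^*\Big)\ge\frac{\sum_{k\in\mathcal S}I_kP_k^*}{\sum_{k\in\mathcal S}P_k^*}\;r\Big(\sum_{k\in\mathcal S}P_k^*\Big), \tag{15}$$

where the right side is read as zero if the denominator vanishes. Using independence of the nodes, then (15), then Proposition 2, we obtain

$$\mathbb E\,r\Big(\sum_{k\in\mathcal S}p_k(X_k)\Big)\ge\mathbb E\,r\Big(\sum_{k\in\mathcal S}I_kP_k^*\Big)\ge\kappa\,\mathbb E\,r\Big(\sum_{k\in\mathcal S}P_k^*\Big)\ge\kappa R^{\rm off}_{\mathcal S}.$$

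With Remark 1, this proves (8) in slotted time. The policies do not depend on $r$ or $\mathcal S$.

#### 2) Continuous time

Fix $\delta,C>0$ and let $\theta=L/(L+C\delta)$. Consider the slotted node with capacity $L$ and arrivals $E_i=A((i-1)\delta,i\delta]$. Let $\Theta^\delta$ be its offline function.

Suppose that $P$ satisfies (2) and $c\le C$. The energies $g_i=\theta\int_{(i-1)\delta}^{i\delta}(P\wedge c)$ satisfy the first constraint in (3), and also the second, because

$$\sum_{l=i}^jg_l\le\theta\Big(C\delta+L+\sum_{l=i+1}^jE_l\Big).$$

Since $g_i\le\delta c$ and the offline optimum of one node is a pathwise maximum,

$$\theta\delta\,\Theta(c)\le\Theta^\delta(\delta c)\qquad(c\le C). \tag{16}$$

Conversely, let $g_i$ be the energies spent by the slotted policy constructed above, with $g_0=0$. Transmit with power $P(t)=\theta\,((g_i/\delta)\wedge C)$ on $(i\delta,(i+1)\delta]$. This policy is online and meets the first constraint in (2). For $s\in[i\delta,(i+1)\delta)$ and $t\in(j\delta,(j+1)\delta]$ with $s<t$, (3) gives

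$$\int_s^tP\le\theta\Big(C\delta+\sum_{l=i+1}^jg_l\Big)\le\theta\Big(C\delta+L+\sum_{l=i+2}^jE_l\Big)\le L+A(s,t].$$

So the policy is feasible. By (16), its stationary power $\widehat P$ satisfies

$$\mathbb E[\widehat P\wedge c]\ge\frac{\theta\kappa}{\delta}\,\Theta^\delta\big(\delta(c\wedge C)\big)\ge\theta^2\kappa\,\Theta(c\wedge C).$$

Thus $\widehat P\succeq I\,(P^*\wedge C)$, where $I$ now has mean $\theta^2\kappa$. Remark 1 still applies, because the power is a Lipschitz function of $g_i$. As in (15),

$$R^{\rm on}_{\mathcal S}\ge\kappa\,\big(\min_k\theta_k\big)^2\;\mathbb E\,r\Big(\sum_{k\in\mathcal S}(P_k^*\wedge C)\Big).$$

Letting $\delta\to0$ and then $C\to\infty$, and using Proposition 2, proves (8) in continuous time.

#### 3) Shannon's rate function

We turn to Theorem 5, with $L=1$. The policy (9) is Lipschitz, concave and non-decreasing, with $p(0)=0$. As in Remark 1, two copies of the battery approach each other and satisfy $\int_0^\infty|p(X)-p(X')|\,dt\le1$. Hence the initial charge is irrelevant, and the transition semigroup preserves Lipschitz functions. For any Lipschitz $f$, Fubini's theorem gives

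$$\int_0^1\lambda\,\mathbb E\big[f((x+E)\wedge1)-f(x)\big]dx=\int_0^1f'(v)\,\lambda\int_0^v\mathbb P(E>v-x)\,dx\,dv=\int_0^1pf'.$$

The jump and drift parts of the generator therefore cancel under the uniform law, which is thus stationary. (This is the level crossing equation used in [1].) The throughput is $\int_0^1r(p(x))\,dx$, as claimed.

To bound the offline throughput, apply Lemma 6 to $\Theta^\delta(\delta c)$ and use (16) with $C=c$. We have $(Z-Hu)^+=Z-H(u\wedge\tau)$ and $\mathbb E[A(0,\delta]\wedge\tau]\le\delta p(\tau)$. Therefore

$$\theta\,\Theta(c)\le c+\frac{\varphi(\delta c)-Z}{\delta}+Hp(\tau).$$

Letting $\delta\to0$ gives $\Theta(c)\le(1-H)c+Hp(\tau)$. In terms of $Y=N_0+P^*$ and $K(x)=N_0+p(x)$, this reads

$$\mathbb E[Y\wedge c]\le(1-H)c+HK(\tau)\qquad(c\ge N_0). \tag{17}$$

Choose $c=c(Z)=K(\tau)/(1-\tau)$, which increases continuously from $N_0$ to $\infty$ as $Z$ runs over $(0,1)$. The right side of (17) becomes $(1-Z)c$. Writing $Z(c)$ for the inverse function,

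$$1+\mathbb E\ln\frac Y{N_0}=\int_{N_0}^\infty\frac{\mathbb E[Y\wedge c]}{c^2}\,dc\le\int_{N_0}^\infty\frac{1-Z(c)}c\,dc=\int_0^1\ln\frac{c(Z)}{N_0}\,dZ.$$

Since $\tau\ge Z$ and $K$ is concave and positive, $K(\tau)\le(\tau/Z)K(Z)$. Thus $c(Z)\le K(Z)/(Z\ln(1/Z))$. Using $\int_0^1\ln(1/Z)\,dZ=1$ and $\int_0^1\ln\ln(1/Z)\,dZ=-\gamma$, we conclude that

$$\mathbb E\ln(N_0+P^*)\le\int_0^1\ln(N_0+p(x))\,dx+\gamma.$$

Together with Proposition 2, this proves the inequality in Theorem 5.

## V. Extremal Examples

Both constants are forced by arrivals that fill the battery, which are also the least favourable arrivals in [7], [10]. In continuous time, take $M=L=\lambda=1$ and $E\equiv1$. An offline node can spread each charge evenly until the next arrival. Hence

$$R^{\rm off}\ge\int_0^\infty s\,r(1/s)\,e^{-s}\,ds. \tag{18}$$

Let $\psi\in C^1[0,1]$. Under any online policy, $\psi(X)$ has drift $-P\psi'(X)$ and jumps to $\psi(1)$ at rate one. Since $\psi$ is bounded,

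$$\lim_{T\to\infty}\frac1T\,\mathbb E\int_0^T\big[\psi(X)+P\psi'(X)\big]dt=\psi(1). \tag{19}$$

### A. The multiplicative constant

Define

$$r_*(p)=\int_0^p\frac{dv}{b+h(e^{-1/v})},\qquad \psi(x)=\int_0^x\frac{dv}{z'(v)},\qquad u(x)=-\frac1{\ln z(x)}.$$

The function $r_*$ is a smooth rate function with slopes in $[1/\beta,1/b]$. On $(0,1)$ we have $z''=z'/u$ and $r_*'(u)=1/z'=\psi'$. It follows that

$$\big(r_*(u)-u\psi'\big)'=-u\psi''=\psi'.$$

Both $r_*(u)-u\psi'$ and $\psi$ vanish as $x\to0$, so $r_*(u)=\psi+u\psi'$. The line $p\mapsto\psi(x)+p\psi'(x)$ is therefore tangent to $r_*$ at $u(x)$. By concavity and continuity,

$$r_*(p)\le\psi(x)+p\psi'(x)\qquad(p\ge0,\ 0\le x\le1). \tag{20}$$

By (19) and (20), $R^{\rm on}\le\psi(1)$. Substituting $e^{-s}=z(x)$ in (18) gives

$$R^{\rm off}\ge\int_0^1\frac{r_*(u)}u\,z'\,dx=\int_0^1(\psi z''+\psi'z')\,dx=\beta\psi(1).$$

Thus $R^{\rm on}\le\kappa R^{\rm off}$. To obtain $r''<0$ everywhere, add $\epsilon p/(1+p)$ to $r_*$. This changes throughputs by a factor of at most $1+\epsilon\beta$.

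In slotted time, let $E$ be Bernoulli with mean $\delta$, and let $r(p)=r_*(p/\delta)$. Put $W_i=X_i-P_i$. By (20) and concavity of $\psi$,

$$r(P_i)\le\psi(X_i)+\frac{\psi(X_i)-\psi(W_i)}\delta.$$

For an online policy, $\mathbb E\psi(X_{i+1})-\mathbb E\psi(W_i)=\delta\,(\psi(1)-\mathbb E\psi(W_i))$. Averaging over time gives $R^{\rm on}\le(1+\delta)\psi(1)$. Even spreading gives $R^{\rm off}\ge\mathbb E[\delta n\,r_*(1/(\delta n))]$, where $n$ is geometric with mean $1/\delta$. The function $s\,r_*(1/s)$ is bounded and continuous, so this expectation tends to $\beta\psi(1)$ as $\delta\to0$. This completes the proof of Theorem 4. $\blacksquare$

*Remark 2.* The continuous-time example explains the constant. Use the energy $v\in[0,1]$ spent since the last arrival as the clock, and let $\rho(v)=1/P$. For the rate function $p\wedge c$, the online and offline throughputs are

$$c\int_0^1e^{-\int_0^v\rho}\,\big(\rho(v)\wedge c^{-1}\big)\,dv\qquad\text{and}\qquad c\,(1-e^{-1/c}).$$

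Up to the factor $c$, these are the tail probabilities of the gambler's and the prophet's rewards in the Poisson limit of the i.i.d. stopping problem, with $\rho$ as the acceptance rate.

### B. The additive constant

Take $\psi(x)=\ln(x+\sqrt{N_0})$. The tangent bound for the logarithm gives

$$\ln(N_0+p)\le\psi(x)+(N_0+p)\psi'(x)-1\le\psi(x)+p\psi'(x)+\sqrt{N_0}-1.$$

By (19), the long-term mean of $\ln(N_0+P)$ is at most $2\sqrt{N_0}-1$ for every online policy. By (18), an offline node attains at least $-\int_0^\infty se^{-s}\ln s\,ds=\gamma-1$. Hence

$$R^{\rm off}-R^{\rm on}\ge\frac{\gamma-2\sqrt{N_0}}{2\ln2}.$$

Letting $N_0\to0$ completes the proof of Theorem 5. $\blacksquare$

## VI. Conclusion

We have determined the worst-case value of knowing future energy arrivals. In a multiple access system with independent harvesters, causal operation retains a fraction $\kappa=0.7454\ldots$ of the offline throughput, and this fraction is optimal over the class of concave rate functions. On a single Gaussian link in continuous time, the explicit policy (9) loses at most $\gamma/(2\ln2)$ bits, and no online scheme can guarantee less.

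Two questions are not settled here. For $M\ge2$, our offline nodes do not see each other's arrivals, so a comparison with the centralized scheduler of [4] would also involve the price of decentralization. In addition, the additive constant has been proved only for one node in continuous time.

## Appendix A

*Proof of Proposition 3.* Consider all pairs of laws of $[0,1]$-valued variables $W$ and $P$ such that $P\succeq V$ and (7) holds with $P$ in place of $V$. This family is non-empty by assumption. It is weakly compact, since every constraint compares integrals of continuous functions. Choose a pair that maximizes $\mathbb E\sqrt W+\mathbb E\sqrt P$.

Realize $W$ and $P$ as non-decreasing functions of one uniform random variable. Both are then non-decreasing functions of their sum. After linear interpolation, we obtain a function $p$ on $[0,\infty)$ with $P=p(W+P)$ and $p(0)=0$, such that $p(t)$ and $t-p(t)$ are non-decreasing. For every $t\ge0$,

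$$(W+P)\wedge t=W\wedge(t-p(t))+P\wedge p(t).$$

By (7), $W+P\preceq(W+E)\wedge1$. Theorem 1 provides a variable $X$, distributed as $(W+E)\wedge1$, such that $\mathbb E[W+P\mid X]\le X$. Define

$$\bar W=\mathbb E[W\mid X],\qquad \bar P=X-\bar W\ge\mathbb E[P\mid X].$$

Both take values in $[0,1]$, and Jensen's inequality gives $\bar W\succeq W$ and $\bar P\succeq P\succeq V$. With $E$ independent of these variables,

$$\mathbb E[\bar W\wedge x]+\mathbb E[\bar P\wedge c]\le\mathbb E[X\wedge(x+c)]=\mathbb E[(W+E)\wedge1\wedge(x+c)]\le\mathbb E[(\bar W+E)\wedge1\wedge(x+c)].$$

So $(\bar W,\bar P)$ belongs to the family. The square root is strictly increasing and strictly concave, so maximality forces $\bar W=W$ and $\bar P=P$ almost surely. Hence $X=W+P$ and $p(X)=P\succeq V$. Finally, the next charge $(X-p(X)+E)\wedge1=(W+E)\wedge1$ has the law of $X$, so this law is stationary. $\blacksquare$

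## Appendix B

*Proof of (11).* Let $G(c)=z(t-c)+bc-\varphi(c)$ and $\zeta(c)=Z^{1/(1-c)}$. Then $G(0)=0$, and for $0<c<t$,

$$G'(c)=h(\zeta(c))-h(z(t-c)).$$

Wherever $G(c)<0$, we have $z(t-c)<\varphi(c)\le\zeta(c)$, and hence $G'(c)>0$. So $G$ cannot become negative. $\blacksquare$

*Proof of (12).* The right side minus the left side vanishes at $u=0$ and $u=1$. It is concave on $[0,\tau]$ and on $[\tau,1]$. It therefore suffices to check $u=\tau$. With $s=-\ln Z$ and $\sigma=1-\tau=s/(1+s)$, the claim is

$$z(t-\tau)\le\frac{bt}{1-b}\big(\sigma-z(\sigma)\big). \tag{21}$$

Let $\xi(w)=\int_0^wdu/(b+h(u))$ be the inverse of $z$, so that $t=\xi(e^{-s})$.

(*i*) $s\ge1$. We show that $t\le\tau$, so that the left side of (21) is zero. Let $F(s)=(1+s)^{-1}-\xi(e^{-s})$. Its derivative has the sign of $s(1+s)e^{-s}-b$. The function $s(1+s)e^{-s}$ is log-concave, exceeds $b$ at $s=1$, and tends to zero. Hence on $[1,\infty)$, $F$ first increases and then decreases to its limit $0$. It remains to check that $F(1)\ge0$. By the Cauchy–Schwarz inequality,

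$$1-\xi(e^{-1})=\int_{1/e}^1\frac{du}{b+h(u)}\ge\frac{(1-e^{-1})^2}{b(1-e^{-1})+\frac34-\frac54e^{-2}}>\frac{0.3995}{0.7971}>\frac12.$$

(*ii*) $s<1$. Then $\sigma<\frac12$, and we may assume $d=t-\tau>0$. From $e^s\ge1+s+s^2/2$,

$$1-Z\ge\sigma+\frac{1+s}{2+2s+s^2}\,\sigma^2\ge\sigma+\tfrac25\sigma^2\ge\sigma+b\sigma^2.$$

Since $z'\le\beta$, we have $1-t\ge(1-Z)/\beta$. Therefore

$$d=\sigma-(1-t)\le\frac b\beta\,\sigma\tau\le\frac b{4\beta}<0.064.$$

Now $b+h(0.031)<0.481$, so $\xi(0.031)>0.031/0.481>0.064$. Thus $z'<0.481$ on $[0,d]$, and

$$z(d)\le\frac{0.481}\beta\,b\sigma\tau<0.36\,b\sigma\tau. \tag{22}$$

For the right side of (21), note that $1/(b+h)$ is convex. Its values at $0.38$, $0.7$ and $1$ are below $0.9186$, $0.7748$ and $0.7458$, respectively. The trapezoid bound gives

$$1-\xi(0.38)\le0.16\,(0.9186+0.7748)+0.15\,(0.7748+0.7458)<\tfrac12.$$

Hence $z(\frac12)<0.38$, and $z(\sigma)\le0.76\,\sigma$ by convexity. Since $t>\tau$ and $1-b<0.659$,

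$$\frac{bt}{1-b}\big(\sigma-z(\sigma)\big)\ge\frac{0.24}{0.659}\,b\sigma\tau>0.36\,b\sigma\tau.$$

Together with (22), this proves (21). $\blacksquare$

## References

[1] M. Badiei Khuzani and P. Mitran, "On online energy harvesting in multiple access communication systems," arXiv:1301.1027, 2013.

[2] J. Yang and S. Ulukus, "Optimal packet scheduling in an energy harvesting communication system," *IEEE Trans. Commun.*, vol. 60, 2012.

[3] K. Tutuncuoglu and A. Yener, "Optimum transmission policies for battery limited energy harvesting nodes," *IEEE Trans. Wireless Commun.*, vol. 11, 2012.

[4] J. Yang and S. Ulukus, "Optimal packet scheduling in a multiple access channel with energy harvesting transmitters," *J. Commun. Netw.*, vol. 14, 2012.

[5] J. Gómez-Vilardebó and D. Gündüz, "Competitive analysis of energy harvesting wireless communication systems," in *Proc. European Wireless*, 2014.

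[6] B. T. Bacinoglu, E. Uysal-Biyikoglu, and C. E. Koksal, "Finite horizon energy-efficient scheduling with energy harvesting transmitters over fading channels," arXiv:1702.06390, 2017.

[7] D. Shaviv and A. Özgür, "Universally near optimal online power control for energy harvesting nodes," *IEEE J. Sel. Areas Commun.*, vol. 34, 2016; arXiv:1511.00353.

[8] A. Arafa, A. Baknina, and S. Ulukus, "Energy harvesting networks with general utility functions: Near optimal online policies," arXiv:1706.00307, 2017.

[9] H. A. Inan and A. Özgür, "Online power control for the energy harvesting multiple access channel," in *Proc. WiOpt*, 2016.

[10] S. Yang and J. Chen, "A maximin optimal online power control policy for energy harvesting communications," arXiv:1912.02028, 2019.

[11] H. M. Garmaroudi, Z. Dou, S. Yang, and J. Chen, "On linear power control policies for energy harvesting communications," arXiv:2207.10230, 2022.

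[12] T. P. Hill and R. P. Kertz, "Comparisons of stop rule and supremum expectations of i.i.d. random variables," *Ann. Probab.*, vol. 10, 1982.

[13] R. P. Kertz, "Stop rule and supremum expectations of i.i.d. random variables: A complete comparison by conjugate duality," *J. Multivariate Anal.*, vol. 19, 1986.

[14] J. Correa, P. Foncea, R. Hoeksma, T. Oosterwijk, and T. Vredeveld, "Posted price mechanisms and optimal threshold strategies for random arrivals," *Math. Oper. Res.*, vol. 46, 2021.

[15] V. Strassen, "The existence of probability measures with given marginals," *Ann. Math. Statist.*, vol. 36, 1965.

[16] M. Shaked and J. G. Shanthikumar, *Stochastic Orders*. Springer, 2007.
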